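\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}

\title{A Sharp Stability Criterion for Quasilinear Hyperbolic Systems\\ under Boundary Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasilinear hyperbolic systems on an interval, closed by a boundary feedback with gain matrix $K$. The classical condition $\rho(|K|)<1$ is known to be sufficient for exponential stability in $C^1$. We prove that it is also necessary, in every dimension, for all systems outside an explicit null set of resonances. The optimal decay rate is given by the joint Lyapunov exponent of an associated switched linear system. We also prove that $\rho(|K|)>1$ causes instability in the sense of Lyapunov, even when the linearisation is exponentially stable.
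\end{abstract}

\parindent0pt
\parskip3pt

\section{Introduction}\label{sec:intro}

This paper determines the threshold for exponential stability of classical solutions of one-dimensional quasilinear hyperbolic systems under boundary feedback. We obtain a necessary and sufficient condition, the optimal decay rate, and an instability theorem above the threshold. The proofs combine extremal norms for positive switched systems, the method of characteristics and a counting argument on directed graphs.

Hyperbolic systems model canals, gas pipelines and road traffic. They are usually controlled at the ends of the domain, where the incoming waves are prescribed as functions of the outgoing ones \cite{BC16,dHal03}. Let $K$ be the Jacobian of this feedback at the equilibrium and let $|K|$ be the matrix of the moduli of its entries. Following Greenberg and Li \cite{GL84}, it was shown by Qin \cite{Qin85} and Li \cite{Li94} that $\rho(|K|)<1$ implies exponential stability in the $C^1$ norm.

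This condition ignores the signs in $K$, and with them all cancellation between reflected waves. It therefore looks conservative. For linear systems with rationally independent transit times it is conservative: by Silkowski's theorem \cite[Chapter 9]{HVL93} the exact condition is
\[
\rho_0(K):=\max_{\vartheta\in\RR^n}\rho\bigl(\diag(e^{\mathrm{i}\vartheta_1},\ldots,e^{\mathrm{i}\vartheta_n})K\bigr)<1 .
\]
For nonlinear systems and the $H^2$ norm, Coron, Bastin and d'Andr\'ea-Novel \cite{CBA08} found a sufficient condition lying between these two. The exact condition for nonlinear systems in $C^1$ has, to our knowledge, remained open.

The closest result is due to Coron and Nguyen \cite{CN15}. They constructed special systems that satisfy the $H^2$ condition, have $\rho(|K|)$ arbitrarily close to $1$, and are not exponentially stable in $C^1$. So the constant $1$ cannot be increased, but this gives no information about a prescribed system or a prescribed $K$. The idea that state-dependent speeds can spoil the cancellations of the linear theory is theirs. In another direction, Hayat \cite{Hay19} showed that the classical condition is necessary for the existence of Lyapunov functions of a particular form.

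We prove that the classical condition is necessary for stability itself, for every system that is nonresonant in the sense of Definition~\ref{def:nonres}. Nonresonance holds for almost all values of the coefficients. If $\rho(|K|)>1$ we prove more than a failure of exponential decay: arbitrarily small data leave a fixed neighbourhood of the equilibrium. This happens already for two Burgers equations.

Our use of extremal norms resembles an idea of Ait Rami, Bokharaie, Mason and Wirth \cite{ABMW14}, developed for epidemic models with switching parameters. There the threshold is not read off from a frozen linearisation. It is the joint Lyapunov exponent of a positive switched system, and an absolute extremal norm of that system controls the nonlinear terms without any loss in the exponent. We use the same notions for the linear system in which the signs of the entries of $K$ are switched arbitrarily. Our nonlinear system is autonomous, so the main new step is to show that it produces the effect of the worst switching signal by itself. A weak background wave pulls apart characteristics that coincide in the linear theory, and their contributions can then be given independent signs. The extremal norm lets us follow the resulting growth until it reaches a fixed size.

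The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:problem} states the problem. The switched linear system and its extremal norms are treated in Section~\ref{sec:linear}, and the resulting nonlinear estimates in Section~\ref{sec:upper}. Characteristics are separated in Section~\ref{sec:sep}. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Moduli and inequalities for vectors and matrices are understood entrywise, and $\xi\gg\zeta$ means $\xi_i>\zeta_i$ for all $i$. The vector of ones is $\mathbf 1$, and $\rho(M)$ is the spectral radius of $M$. For $y:[0,1]\to\RR^n$ we put
\[
\|y\|_0:=\sup_x\|y(x)\|_\infty,\qquad \|y\|_1:=\|y\|_0+\|y'\|_0 .
\]
A norm is \emph{absolute} if its value at $y$ depends only on $|y|$. For a function of $(t,x)$ we write $y(t):=y(t,\cdot)$.

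The \emph{graph} of $K\in\RR^{n\times n}$ has an edge $i\to j$ whenever $K_{ij}\ne0$; loops are allowed. A \emph{cycle} is a closed walk without repeated vertices, and its \emph{gain} is the product of the entries of $K$ along it. We use two standard facts about a nonnegative matrix $M$, see \cite{BP94}. It has a nonnegative eigenvector for $\rho(M)$, which is strictly positive if $M$ is irreducible. If $\rho(M)<1$, then $\xi=(I-M)^{-1}\mathbf 1$ satisfies $\xi\gg0$ and $M\xi\ll\xi$.

\medskip
\emph{Hyperbolic Systems}

Let $F$ and $G$ be smooth maps from a neighbourhood of $0\in\RR^n$ to $\RR^{n\times n}$ and $\RR^n$, respectively. We assume
\[
F(0)=\Lambda=\diag(\lambda_1,\ldots,\lambda_n),\qquad G(0)=0,
\]
with $\lambda_1,\ldots,\lambda_n$ nonzero and pairwise distinct, and we set $K:=G'(0)$. Put $x_i^{\inn}=0$ if $\lambda_i>0$ and $x_i^\inn=1$ if $\lambda_i<0$, and let $x_i^\out=1-x_i^\inn$. For $y:[0,1]\to\RR^n$ let $y^\inn:=(y_i(x_i^\inn))_i$ and $y^\out:=(y_i(x_i^\out))_i$. The system under study is
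\begin{equation}\label{eq:sys}
u_t+F(u)u_x=0\quad\text{for } x\in[0,1],\qquad u(t)^\inn=G\bigl(u(t)^\out\bigr).
\end{equation}
An initial value $\varphi\in C^1$ is \emph{compatible} if
\[
\varphi^\inn=G(\varphi^\out),\qquad (F(\varphi)\varphi')^\inn=G'(\varphi^\out)(F(\varphi)\varphi')^\out .
\]
This holds for all $\varphi$ in the space $\mathcal D$ of smooth functions with compact support in $(0,1)$.

We use the standard existence theory \cite{LY85,LRW10}, see also \cite{CB15}. There is $\varepsilon_0>0$ such that each compatible $\varphi$ with $\|\varphi\|_1\le\varepsilon_0$ gives rise to a unique $C^1$ solution, and this solution can be continued for as long as $\|u(t)\|_1\le\varepsilon_0$.

\begin{definition}
The origin of \eqref{eq:sys} is
\begin{enumerate}[(i)]
\item \emph{stable}, if for each $\varepsilon>0$ all compatible data with sufficiently small norm $\|u(0)\|_1$ give global solutions with $\|u(t)\|_1\le\varepsilon$ for all $t\geq0$, and \emph{unstable} otherwise;
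\item \emph{exponentially stable with rate $\omega>0$}, if there is $C$ such that all compatible data with sufficiently small norm $\|u(0)\|_1$ give global solutions with $\|u(t)\|_1\le Ce^{-\omega t}\|u(0)\|_1$.
\end{enumerate}
\end{definition}

Near $0$ the matrix $F(u)$ has smooth simple eigenvalues $\hat\lambda_i(u)$ with $\hat\lambda_i(0)=\lambda_i$. Its left eigenvectors $l_i(u)$ form the rows of a smooth matrix $L(u)$ with $L(0)=I$. After decreasing $\varepsilon_0$ we may assume that $L(u)$ and $F(u)$ have bounded inverses for $\|u\|_\infty\le\varepsilon_0$, and that on this set
\begin{equation}\label{eq:speeds}
|\hat\lambda_i(u)/\lambda_i-1|\le C_0\|u\|_\infty\le\tfrac12 .
\end{equation}
In particular, $\|u_t(t)\|_0$ and $\|u_x(t)\|_0$ are comparable along solutions. Unless stated otherwise, $C$ denotes a constant that depends only on $F$ and $G$.

\medskip
\emph{Characteristics}

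The \emph{transit time} of the $i$th family and the \emph{age} of a point in that family are
\[
r_i:=1/|\lambda_i|,\qquad a_i(x):=|x-x_i^\inn|/|\lambda_i|\in[0,r_i].
\]
Let $u$ be a solution on $[0,T]$ with $\|u(t)\|_0\le\varepsilon_0$. An \emph{$i$-characteristic} is a solution of $\dot x=\hat\lambda_i(u(t,x))$. Along it
\begin{equation}\label{eq:age}
\tfrac{d}{dt}a_i(x(t))=\hat\lambda_i(u)/\lambda_i ,
\end{equation}
so a complete crossing of the interval takes time at least $\tau:=\frac12\min_ir_i$.

Start at $(t,x)$ and follow the $i$-characteristic backwards. If it reaches $x_i^\inn$ at a time $t'>0$, continue from $(t',x_j^\out)$ along the $j$-characteristic for every $j$ with $K_{ij}\ne0$, and so on. The finitely many branches that reach time $0$ are the \emph{chains} from $(i,t,x)$. A chain is determined by its sequence of families $\pi=(i_0,\ldots,i_k)$, which is a walk in the graph of $K$ with $i_0=i$. Its \emph{weight} is $K_\pi:=K_{i_0i_1}\cdots K_{i_{k-1}i_k}$. Its \emph{foot} is the pair $(i_k,p_\pi)$, where $p_\pi$ is the position at time $0$. Objects associated with $u\equiv0$ are called \emph{frozen}. For bounded $\psi:[0,1]\to\RR^n$ define
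\begin{equation}\label{eq:S}
(S_u\psi)_i(t,x):=\sum_{\pi}K_\pi\,\psi_{i_k}(p_\pi),
\end{equation}
where the sum is over the chains from $(i,t,x)$.

Let $f\geq0$ be continuous on $[0,T]$. We say that $y:[0,T]\times[0,1]\to\RR^n$ has \emph{defect at most $f$ along $u$} if, for every $i$, every $i$-characteristic $x(\cdot)$ and all $s\le t$,
\begin{equation}\label{eq:defect}
|y_i(t,x(t))-y_i(s,x(s))|\le\int_s^tf,\qquad\text{and}\qquad |y(t)^\inn-Ky(t)^\out|\le f(t)\mathbf 1\quad (t>0).
\end{equation}
By construction $S_u\psi$ has defect $0$ and initial value $\psi$.

\begin{lemma}\label{lem:comp}
Let $y$ have defect at most $f$ along $u$. Let $b$ be a $C^1$ function with $|y(0)|\le b(0)$ such that the derivative of $b_i$ along $i$-characteristics is at least $f(t)$, and $b(t)^\inn-|K|b(t)^\out\ge f(t)\mathbf 1$. Then $|y|\le b$. This remains true if $K$ in \eqref{eq:defect} is replaced by matrices $K(t)$ with $|K(t)|=|K|$.
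\end{lemma}

\begin{proof}
The inequality $|y_i|\le b_i$ propagates forwards along $i$-characteristics. Suppose that $|y|\le b$ up to time $t_0$. A characteristic that leaves the interval at a time $t\in(t_0,t_0+\tau]$ was already in it at time $t_0$, so $|y(t)^\out|\le b(t)^\out$. Hence $|y(t)^\inn|\le|K|b(t)^\out+f(t)\mathbf 1\le b(t)^\inn$. It follows that $|y|\le b$ up to time $t_0+\tau$, and we conclude by induction. \qed
\end{proof}

\section{Problem Description}\label{sec:problem}

We begin with the two known sufficient conditions. The first is from \cite{Qin85} and \cite[Chapter 5]{Li94}; a Lyapunov proof is given in \cite{CB15}.

\begin{theorem}\label{thm:Li}
If $\rho(|K|)<1$, then the origin of \eqref{eq:sys} is exponentially stable.
\end{theorem}

For the second, let $\rho_2(K)$ be the infimum of the spectral norm of $DKD^{-1}$ over positive diagonal matrices $D$. One has $\rho_0(K)\le\rho_2(K)\le\rho(|K|)$. The following is proved in \cite{CBA08}.

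\begin{theorem}\label{thm:CBA}
Let all $\lambda_i$ be positive. If $\rho_2(K)<1$, then the origin of \eqref{eq:sys} is exponentially stable with respect to the $H^2$ norm.
\end{theorem}

Our question is whether Theorem~\ref{thm:Li} has a converse. Some hypothesis is needed, since the converse fails when $F$ is constant and $G$ is linear. The relevant measure of nonlinearity is
\begin{equation}\label{eq:c}
c_i:=\frac{r_i}{\lambda_i}\frac{\partial\hat\lambda_i}{\partial u_i}(0)=\frac{r_i}{\lambda_i}\frac{\partial F_{ii}}{\partial u_i}(0).
\end{equation}
Thus $c_i\ne0$ says that the $i$th family is genuinely nonlinear at the origin.

\begin{definition}\label{def:nonres}
System \eqref{eq:sys} is \emph{nonresonant} if the following three conditions hold.
\begin{itemize}
\item[(N1)] The transit times $r_1,\ldots,r_n$ are linearly independent over $\mathbb Q$.
\item[(N2)] Either (a) $c_1,\ldots,c_n$ are linearly independent over the subring $\mathbb Z[K]$ of $\RR$ generated by the entries of $K$, or (b) $c_i\ne0$ and $K_{ii}\ne0$ for all $i$.
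\item[(N3)] No cycle in the graph of $K$ has gain $-1$.
\end{itemize}
\end{definition}

Condition (N1) is the one familiar from the linear theory. Each of (N1) and (N2)(a) excludes countably many hyperplanes, in $r$ and in $c$ respectively. Condition (N3) excludes finitely many hypersurfaces. It is automatic if $\rho_2(K)<1$, because gains are invariant under diagonal similarity.

\section{Positive linear switched systems and extremal norms}\label{sec:linear}

We associate with \eqref{eq:sys} the switched linear system
\begin{equation}\label{eq:switched}
y_t+\Lambda y_x=0,\qquad y(t)^\inn=K(t)y(t)^\out,\qquad |K(t)|=|K| .
\end{equation}
The switching signal selects the signs of the entries, and solutions are defined by characteristics. The \emph{joint Lyapunov exponent} of \eqref{eq:switched} is the infimum of the $\mu$ for which an estimate $\|y(t)\|_0\le C_\mu e^{\mu t}\|y(0)\|_0$ holds for all signals and all solutions. As in \cite{ABMW14}, a norm is \emph{extremal} if in that norm the estimate holds with constant $1$ and with $\mu$ equal to the exponent. Switched hyperbolic systems are studied more generally in \cite{AHB12,CMS16}.

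For $\mu\in\RR$ consider the nonnegative matrix
\[
M(\mu):=|K|\,\diag(e^{-\mu r_1},\ldots,e^{-\mu r_n}).
\]
We have $M(\mu+h)\le e^{-2\tau h}M(\mu)$ for $h\ge0$. If $\rho(|K|)>0$, then $\rho(M(\mu))$ therefore decreases continuously and strictly from $\infty$ to $0$, and we define $\nu$ by
\begin{equation}\label{eq:nu}
\rho(M(\nu))=1 .
\end{equation}
If $\rho(|K|)=0$ we put $\nu=-\infty$. In all cases $\nu$ has the sign of $\rho(|K|)-1$.

For $\xi\ge0$ define $E^{\xi,\mu}_i(x):=\xi_ie^{-\mu a_i(x)}$. If $\xi\gg0$, this profile gives the absolute norm
\[
v^{\xi,\mu}(y):=\max_i\sup_x|y_i(x)|/E_i^{\xi,\mu}(x).
\]
Weighted maximum norms of this type also appear in \cite{CB15}. What we need is the version at the exact exponent.

\begin{proposition}\label{prop:ext}
\begin{enumerate}[(i)]
\item Let $\xi\ge0$ and $M(\mu)\xi\le\xi$. If $|\psi|\le E^{\xi,\mu}$, then
\[
|(S_u\psi)(t)|\le\exp\Bigl(\mu t+C_0|\mu|\int_0^t\|u(s)\|_0\,ds\Bigr)E^{\xi,\mu}.
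\]
\item The joint Lyapunov exponent of \eqref{eq:switched} is $\nu$. If $\nu>-\infty$, there is $\xi\ge0$, $\xi\neq0$, with $M(\nu)\xi=\xi$. If moreover $K$ is irreducible, then $v^{\xi,\nu}$ is an absolute extremal norm.
\item For $\xi$ as in (ii) there is a strongly connected set $\CC$ of vertices, containing a cycle, such that no walk that leaves $\CC$ returns to it and
\begin{equation}\label{eq:class}
\xi_i=\sum_{j\in\CC}M(\nu)_{ij}\,\xi_j>0\qquad(i\in\CC).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $b$ be the right hand side. By \eqref{eq:speeds} and \eqref{eq:age}, $b_i$ is nondecreasing along $i$-characteristics. The inequality $M(\mu)\xi\le\xi$ gives $b^\inn\ge|K|b^\out$. Now apply Lemma~\ref{lem:comp} with $f=0$.

(ii) For $u\equiv0$ the argument for (i) applies to all solutions of \eqref{eq:switched}. For each $\mu>\nu$ there is $\xi\gg0$ with $M(\mu)\xi\le\xi$, so the exponent is at most $\nu$. If $\nu$ is finite, let $\xi$ be a nonnegative eigenvector of $M(\nu)$ for the eigenvalue $1$. Then $e^{\nu t}E^{\xi,\nu}$ solves \eqref{eq:switched} for $K(t)\equiv|K|$, so the exponent equals $\nu$. In the irreducible case $\xi\gg0$, and the bound with $\mu=\nu$ states that $v^{\xi,\nu}$ is extremal.

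(iii) Let $J=\{i:\xi_i>0\}$. Since $M(\nu)\xi=\xi$, a vertex has an edge into $J$ if and only if it belongs to $J$. Take for $\CC$ a strongly connected component of the subgraph on $J$ from which no edge leads to $J\setminus\CC$. \qed
\end{proof}

The next lemma accounts for a nonzero defect.

\begin{lemma}\label{lem:error}
For each $\mu>\nu$ there are $C_\mu,\varepsilon_\mu>0$, independent of $T$, with the following property. If $\|u(t)\|_0\le\varepsilon_\mu$ on $[0,T]$ and $y$ has defect at most $f_0e^{\mu t}$ along $u$, then
\[
\|y(t)-(S_uy(0))(t)\|_0\le C_\mu f_0e^{\mu t}\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
Choose $\mu'\in(\nu,\mu)$ and $\xi\gg0$ with $M(\mu')\xi\ll\xi$, and put $b:=Bf_0e^{\mu t}E^{\xi,\mu'}$. If $\varepsilon_\mu$ is small, the derivative of $b_i$ along an $i$-characteristic is
\[
(\mu-\mu'\hat\lambda_i(u)/\lambda_i)\,b_i\ge\tfrac12(\mu-\mu')\,b_i .
\]
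Also $b^\inn-|K|b^\out=Bf_0e^{\mu t}(\xi-M(\mu')\xi)$. For a large constant $B$, Lemma~\ref{lem:comp} thus applies to $y-S_uy(0)$, which vanishes at $t=0$ and has the same defect as $y$. \qed
\end{proof}

\section{Upper Bounds for the Nonlinear System}\label{sec:upper}

We now pass from the linear estimates to \eqref{eq:sys}. Nonresonance is not assumed in this section.

\begin{lemma}\label{lem:defect}
Let $u,\bar u$ be solutions of \eqref{eq:sys} on $[0,T]$, and let $\eta\le\varepsilon_0$ be continuous with $\|u(t)\|_1,\|\bar u(t)\|_1\le\eta(t)$. Let $y$ be one of the functions
\[
L(u)(u-\bar u),\qquad L(u)u,\qquad L(u)u_t .
\]
Then $y$ has defect at most $C\eta(t)\|y(t)\|_0$ along $u$.
\end{lemma}

\begin{proof}
The difference $z=u-\bar u$ satisfies $z_t+F(u)z_x=-(F(u)-F(\bar u))\bar u_x$. Multiplying by $l_i(u)$ gives
\[
|l_i(u)(z_t+\hat\lambda_i(u)z_x)|\le C\eta\|z\|_0 .
\]
The derivative of $l_i(u)$ along a characteristic is bounded by $C\eta$. This proves the first inequality in \eqref{eq:defect} for $y=L(u)z$. For the second, note that both
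\[
z^\inn-Kz^\out=G(u^\out)-G(\bar u^\out)-Kz^\out
\]
and $y-z$ are bounded by $C\eta\|z\|_0$.

The choice $\bar u=0$ gives the claim for $L(u)u$. For $L(u)u_t$ take $\bar u(t)=u(t+h)$, divide the inequalities \eqref{eq:defect} by $h$, and let $h\downarrow0$. This is legitimate because $u$ is $C^1$. \qed
\end{proof}

\begin{proposition}\label{prop:upper}
For each $\mu>\nu$ there are $C_\mu',\varepsilon'_\mu>0$ such that every solution with $\|u(t)\|_1\le\varepsilon'_\mu$ on $[0,T]$ satisfies
\[
\|u(t)\|_k\le C'_\mu e^{\mu t}\|u(0)\|_k\qquad(k=0,1,\quad 0\le t\le T).
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:ext}(i) with an exponent in $(\nu,\mu)$ and a vector $\xi\gg0$. If $\|u(t)\|_0$ is small enough on $[0,T]$, this gives
\begin{equation}\label{eq:Sbound}
\|(S_u\psi)(t)\|_0\le C''_\mu e^{\mu t}\|\psi\|_0 .
\end{equation}
Let $y$ be $L(u)u$ or $L(u)u_t$, and put $N:=\max_{[0,T]}e^{-\mu t}\|y(t)\|_0$. Lemmas~\ref{lem:error} and \ref{lem:defect} yield
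\[
N\le C''_\mu\|y(0)\|_0+C\,C_\mu\varepsilon'_\mu N .
\]
For small $\varepsilon_\mu'$ the last term is absorbed on the left. \qed
\end{proof}

By continuation, Proposition~\ref{prop:upper} has two consequences. For each $T$, sufficiently small compatible data give a solution on $[0,T]$ with $\|u(t)\|_1\le C_T\|u(0)\|_1$. If $\nu<0$, the origin is exponentially stable with every rate $\omega<-\nu$, which recovers Theorem~\ref{thm:Li}.

\section{Separation of Characteristics}\label{sec:sep}

In this section the system is nonresonant and $\nu>-\infty$. We fix $\xi$ and $\CC$ as in Proposition~\ref{prop:ext}, and a vertex $i_0\in\CC$. We write $E:=E^{\xi,\nu}$. A time $T>0$ is \emph{regular} if it is not a combination of $r_1,\ldots,r_n$ with nonnegative integer coefficients. We fix a regular $T$, and all chains start from $(i_0,T,x_{i_0}^\out)$.

For a walk $\pi=(i_0,\ldots,i_k)$ put $s_h:=r_{i_0}+\dots+r_{i_{h-1}}$, with $s_0=0$. The walk is a frozen chain precisely if $s_k<T<s_{k+1}$. Its frozen foot $(i_k,p_\pi^0)$ then has age $s_{k+1}-T$. By (N1):
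\begin{quote}
\emph{Two frozen chains have the same foot if and only if they have the same last letter and each letter occurs equally often in both.}
\end{quote}
These coincidences are the source of all cancellation in \eqref{eq:S}.

Let $\Pi$ be the set of frozen chains whose last letter is in $\CC$. All letters of such a chain lie in $\CC$. By \eqref{eq:class}, the components of $e^{\nu t}E$ in $\CC$ solve the frozen system whose boundary matrix is the restriction of $|K|$ to $\CC$. Expanding this solution along chains gives
\begin{equation}\label{eq:sum}
\sum_{\pi\in\Pi}|K_\pi|\,E_{i_k}(p^0_\pi)=\xi_{i_0}e^{\nu(T-r_{i_0})} .
\end{equation}

It is convenient to parametrise a chain by $s$. For $s\in[s_h,s_{h+1})$ let $i(s):=i_h$, and let $x(s)$ be the point with $a_{i_h}(x(s))=s_{h+1}-s$. These functions depend only on the walk. By \eqref{eq:age}, the time along the corresponding chain of a solution $u$ satisfies
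\begin{equation}\label{eq:unfold}
t'(s)=-\frac{\lambda_{i(s)}}{\hat\lambda_{i(s)}\bigl(u(t(s),x(s))\bigr)},\qquad t(0)=T .
\end{equation}
The chain ends at the value $s_\pi^*$ with $t(s_\pi^*)=0$, and its foot has age $s_{k+1}-s_\pi^*$. We have $|t'+1|\le C\sup_t\|u(t)\|_0$, and $T$ is regular. So if $\sup_t\|u(t)\|_0$ is sufficiently small, the chains of $u$ are given by the same walks as the frozen chains, and their feet are close to the frozen feet.

For $\varphi\in\mathcal D$ let $V:=S_0\varphi$ be the frozen solution, which is smooth. Define the linear functionals
\begin{equation}\label{eq:Delta}
\Delta_\pi(\varphi):=\int_0^T\frac{\nabla\hat\lambda_{i(s)}(0)\cdot V(T-s,x(s))}{\lambda_{i(s)}}\,ds\qquad(\pi\in\Pi).
\end{equation}

\begin{lemma}\label{lem:shift}
For the solution with initial value $\delta\varphi$ we have $s_\pi^*=T+\delta\Delta_\pi(\varphi)+O(\delta^2)$ as $\delta\to0$.
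\end{lemma}

\begin{proof}
In this proof constants may depend on $T$ and $\varphi$. By Section~\ref{sec:upper} the solution $u$ exists on $[0,T]$ and $\|u(t)\|_1=O(\delta)$. The function $y=u-\delta V$ satisfies $y(0)=0$ and
\[
y_t+\Lambda y_x=(\Lambda-F(u))u_x=O(\delta^2),\qquad y^\inn-Ky^\out=O(\delta^2).
\]
Lemma~\ref{lem:error}, applied along the frozen characteristics, gives $u=\delta V+O(\delta^2)$. Insert this in \eqref{eq:unfold}. Since $t(s)=T-s+O(\delta)$ and $V$ is Lipschitz continuous, we find that $t'(s)+1$ equals $\delta$ times the integrand of \eqref{eq:Delta}, up to $O(\delta^2)$. Integration proves the claim. \qed
\end{proof}

The following lemma is the combinatorial core of the paper.

\begin{lemma}\label{lem:distinct}
If $\pi\ne\pi'$ in $\Pi$ have the same frozen foot, then $\Delta_\pi\ne\Delta_{\pi'}$ as functionals on $\mathcal D$.
\end{lemma}

\begin{proof}
We look for a point of the initial line whose signal reaches $\pi$, but not $\pi'$, in the part where the two chains differ. Let $m\ge1$ be the first position at which they differ, and let $i$ and $i'$ be their letters in that position.

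{\bf Step 1:} We construct an auxiliary chain $\gamma$. Under (N2)(a) let $Z$ be a shortest cycle in $\CC$. Under (N2)(b) let $Z$ be the loop at $i$. In both cases the only edges between vertices of $Z$ are those of the cycle, since any further edge would close a shorter cycle.

Let $d(j)$ be the length of a shortest walk in $\CC$ from $j$ to $Z$. We may assume $d(i)\le d(i')$. Under (N2)(b) this is automatic, and otherwise we interchange $\pi$ and $\pi'$ if necessary. Let $\gamma\in\Pi$ agree with $\pi$ up to and including position $m$, then follow a shortest walk to $Z$, and then go round $Z$. It stops as soon as its transit times add up to more than $T$.

{\bf Step 2:} We claim that $\gamma$ is the only frozen chain that has the foot of $\gamma$ and begins with $i_0,\ldots,i_{m-1}$ followed by $i$ or $i'$.

Let $\gamma'$ be such a chain; it lies in $\CC$. The letters of $\gamma$ and $\gamma'$ from position $m$ on form sequences $(g_0,\ldots,g_q)$ and $(g'_0,\ldots,g_q')$. These are permutations of one another, and $g_q=g_q'$. By construction $d(g_h)=\max\{d(i)-h,0\}$. Along any walk in $\CC$ the function $d$ drops by at most one per step, and $d(g_0')\ge d(i)$. Hence $d(g_h')\ge d(g_h)$ for all $h$. The two sides have the same sum over $h$, so equality holds throughout.

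The letters $g_h$ outside $Z$ have pairwise different values of $d$, and so $g'_h=g_h$ in these positions. In the remaining positions we have two walks within $Z$ with equal length and equal last letter. They coincide, because each vertex of $Z$ has only one predecessor in $Z$. This proves the claim.

It follows that the foot of $\pi'$, which is also the foot of $\pi$, differs from the foot of $\gamma$. Let $m'\ge m$ be the last position up to which $\pi$ and $\gamma$ agree. Both chains continue beyond $m'$, so the segments $m,\ldots,m'$ of $\pi$ are complete crossings.

{\bf Step 3:} We test with data concentrated at the foot $(g_q,p_\gamma^0)$. Let $\varphi^\varepsilon\in\mathcal D$ have $g_q$ as its only nonzero component. We take this component to have values in $[0,1]$, to equal $1$ at $p^0_\gamma$, and to vanish at distance more than $\varepsilon$ from that point.

The functions $V^\varepsilon=S_0\varphi^\varepsilon$ are uniformly bounded on $[0,T]$. Each $V_j^\varepsilon$ is supported within distance $O(\varepsilon)$ of finitely many frozen $j$-characteristics. Since the speeds are distinct, segments of other families cross these transversally. The terms of \eqref{eq:Delta} that involve $V^\varepsilon_j$ with $j\ne i(s)$ therefore tend to $0$ with $\varepsilon$.

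On a segment of family $j$ the function $V^\varepsilon_j$ is constant. For small $\varepsilon$, by \eqref{eq:S}, its value is the total weight of the continuations from that segment to the foot of $\gamma$. The segments before position $m$ are common to $\pi$ and $\pi'$ and cancel in the difference. By Step 2, the value is $0$ on all later segments of $\pi'$, and on the segments of $\pi$ after $m'$. On segment $h\in\{m,\ldots,m'\}$ of $\pi$ it is the weight $W_h\ne0$ of the part of $\gamma$ from position $h$ on. With \eqref{eq:c} we obtain
\begin{equation}\label{eq:limit}
\lim_{\varepsilon\to0}\,(\Delta_\pi-\Delta_{\pi'})(\varphi^\varepsilon)=\sum_{h=m}^{m'}c_{i_h}W_h .
\end{equation}

{\bf Step 4:} The right hand side of \eqref{eq:limit} is a combination of $c_1,\ldots,c_n$ with coefficients in $\mathbb Z[K]$. If $i\notin Z$, the coefficient of $c_i$ is $W_m$. If $i\in Z$, it is
\[
W_m\,(1+\kappa^{-1}+\dots+\kappa^{-(N-1)}),
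\]
where $\kappa$ is the gain of $Z$ and $N\ge1$ is the number of occurrences of $i$ among the positions $m,\ldots,m'$. As $\kappa$ is real and $\kappa\ne-1$ by (N3), the coefficient is nonzero in both cases. Under (N2)(a) it follows that the sum is nonzero. Under (N2)(b) only $c_i$ occurs in the sum, and $c_i\ne0$. \qed
\end{proof}

\begin{proposition}\label{prop:sep}
There is $\varphi\in\mathcal D$ such that, for all sufficiently small $\delta>0$, the chains $\pi\in\Pi$ of the solution with initial value $\delta\varphi$ have pairwise distinct feet.
\end{proposition}

\begin{proof}
A real vector space is not a finite union of proper subspaces. So we can choose $\varphi$ outside the kernels of all the functionals $\Delta_\pi-\Delta_{\pi'}$ of Lemma~\ref{lem:distinct}. By Lemma~\ref{lem:shift}, chains with the same frozen foot then have different feet for small $\delta>0$. Chains with different frozen feet stay apart by continuity. \qed
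\end{proof}

\section{The Stability Threshold}\label{sec:main}

We can now state the converse of Theorem~\ref{thm:Li}.

\begin{theorem}\label{thm:main}
Let \eqref{eq:sys} be nonresonant, and let $\nu$ be the joint Lyapunov exponent of \eqref{eq:switched}.
\begin{enumerate}[(i)]
\item The origin is exponentially stable if and only if $\rho(|K|)<1$. In this case the supremum of the rates is $-\nu$.
\item If $\rho(|K|)>1$, then the origin is unstable.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider the two Burgers equations
\[
\partial_tu_1+(1+u_1)\partial_xu_1=0,\qquad \partial_tu_2+(\sqrt2+u_2)\partial_xu_2=0,\qquad
u(t,0)=\frac35\begin{pmatrix}1&1\\-1&1\end{pmatrix}u(t,1).
\]
Conditions (N1), (N2)(b) and (N3) hold. Since $\rho_2(K)=3\sqrt2/5<1$, the linearisation is exponentially stable, and by Theorem~\ref{thm:CBA} so is the nonlinear system in $H^2$. But $\rho(|K|)=6/5$, so the origin is unstable in $C^1$.
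\end{remark}

For arbitrary systems, resonant or not, we obtain a characterisation of robust stability.

\begin{corollary}
For any system \eqref{eq:sys} the following are equivalent.
\begin{enumerate}[(i)]
\item $\rho(|K|)<1$.
\item For all sufficiently small $p,q\in\RR^n$ and $\beta\in\RR$, the origin is exponentially stable for the system in which $F(u)$ is replaced by $F(u)+\diag(p_i+q_iu_i)$ and $G$ by $(1+\beta)G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:Li} shows that (i) implies (ii). Conversely, choose a small $\beta\ge0$ for which (N3) holds, then a small $p$ for which (N1) holds, and then a small $q$ for which (N2)(a) holds. Theorem~\ref{thm:main} gives $(1+\beta)\rho(|K|)<1$. \qed
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency, with every rate below $-\nu$, was shown in Section~\ref{sec:upper}. So we may assume $\nu>-\infty$, and we use the notation of Section~\ref{sec:sep}. Let $T$ be regular, let $\alpha>0$, and put
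\[
\theta:=\max_{0\le t\le T}\alpha e^{\nu t}.
\]
We shall construct a solution with
\begin{equation}\label{eq:goal}
\|u(0)\|_1\le C\alpha,\qquad \|u(T)\|_1\ge C^{-1}\alpha e^{\nu T},
\end{equation}
provided that $H\theta$ is smaller than a constant depending only on $F$ and $G$. Here $H\ge1$ is a number, specified next, that is \emph{independent of $T$ if $\nu>0$}.

We choose $H$ such that $\int_0^T\alpha e^{\nu t}dt\le H\theta$, and such that a defect of at most $f_0e^{2\nu t}$ implies
\begin{equation}\label{eq:H}
\|y(t)-(S_uy(0))(t)\|_0\le Hf_0e^{2\nu t}\qquad(0\le t\le T)
\end{equation}
whenever $\sup_t\|u(t)\|_0$ is small. If $\nu>0$, this is Lemma~\ref{lem:error} with $\mu=2\nu$. If $\nu\le0$, we use that lemma with $\mu=1$ and let $H$ depend on $T$.

The construction involves a further parameter $\delta>0$, which is chosen last. The symbols $O(\delta)$ and $o(1)$ refer to $\delta\to0$ with $T$ and $\alpha$ fixed, uniformly in $(t,x)$.

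{\bf Step 1:} We define the initial value. Take $\varphi$ from Proposition~\ref{prop:sep}, and let $\bar u$ be the solution with initial value $\delta\varphi$. Then $\|\bar u(t)\|_1=O(\delta)$ on $[0,T]$. Denote the positions of the feet of $\bar u$ by $\bar p_\pi$, $\pi\in\Pi$. Choose $\ell\in(0,\delta)$ such that the intervals $[\bar p_\pi-\ell,\bar p_\pi+\ell]$ lie in $(0,1)$ and are disjoint for distinct chains with the same last letter.

Fix a smooth $\chi$ with support in $(-1,1)$ such that $|\chi|\le1$, $|\chi'|\le1$ and $\chi'=1$ on $[-\frac14,\frac14]$. Define $\psi\in\mathcal D$ by
\[
\psi_j(x):=-\frac{\alpha\ell}{\lambda_j}\sum_{\pi\in\Pi\text{ ending in }j}\sgn(K_\pi)\,E_j(\bar p_\pi)\,\chi\Bigl(\frac{x-\bar p_\pi}{\ell}\Bigr).
\]
For small $\delta$ we have
\begin{equation}\label{eq:psi}
|\Lambda\psi'|\le2\alpha E,\qquad|\psi|\le C\alpha\ell E .
\end{equation}
Let $u$ be the solution with $u(0)=\delta\varphi+\psi$. Then $\|u(0)\|_0=O(\delta)$, and $\|u(0)\|_1\le C\alpha$ for small $\delta$.

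{\bf Step 2:} We show that $u$ exists on $[0,T]$ and that
\begin{equation}\label{eq:boot}
\|u(t)\|_1\le\eta(t):=A\alpha e^{\nu t},
\end{equation}
with a constant $A$ depending only on $F$ and $G$. The argument is a bootstrap of the kind used for nonlinear instability in \cite{GS95}.

Suppose that \eqref{eq:boot} holds on $[0,T']\subset[0,T]$. If $A\theta$ is small, then Proposition~\ref{prop:upper} with $k=0$ gives $\|u(t)\|_0=o(1)$ on $[0,T']$. Let $y:=L(u)u_t$. Then $y(0)=-\Lambda\psi'+o(1)$, and by Lemma~\ref{lem:defect} the defect of $y$ is at most $CA^2\alpha^2e^{2\nu t}$. From \eqref{eq:Sbound}, \eqref{eq:H} and $\alpha e^{\nu t}\le\theta$ we obtain
\begin{equation}\label{eq:main}
\|y(t)-(S_u(-\Lambda\psi'))(t)\|_0\le CA^2H\theta\,\alpha e^{\nu t}+o(1).
\end{equation}
Now we use the extremal estimate. By \eqref{eq:psi} and Proposition~\ref{prop:ext}(i) with $\mu=\nu$,
\[
|(S_u(-\Lambda\psi'))(t)|\le3\alpha e^{\nu t}E
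\]
for small $\delta$. Since $\|u(t)\|_1\le C\|y(t)\|_0+o(1)$, there is a constant $C_1$, depending only on $F$ and $G$, with
\[
\|u(t)\|_1\le C_1(1+A^2H\theta)\,\alpha e^{\nu t}+o(1).
\]
We may take $C_1$ so large that also $\|u(0)\|_1\le C_1\alpha$. Put $A:=4C_1$ and require $A^2H\theta\le1$. For small $\delta$ the last bound is then at most $\frac34\eta(t)$. By continuation, \eqref{eq:boot} and \eqref{eq:main} hold on all of $[0,T]$. From now on $A$ is absorbed into the constants $C$.

{\bf Step 3:} We show that adding $\psi$ moves the feet by less than the width of the plateaus of $\psi'$. For small $\delta$ we have $\|\bar u(t)\|_1\le\eta(t)$. Put
\[
z:=L(u)(u-\bar u),\qquad N:=\max_{[0,T]}e^{-\nu t}\|z(t)\|_0 .
\]
Then $z(0)=\psi+o(1)\ell$. By \eqref{eq:psi}, Proposition~\ref{prop:ext}(i) and \eqref{eq:Sbound},
\[
\|(S_uz(0))(t)\|_0\le C\alpha\ell e^{\nu t}.
\]
By Lemma~\ref{lem:defect} the defect of $z$ is at most $C\alpha Ne^{2\nu t}$. Hence \eqref{eq:H} gives $N\le C\alpha\ell+CH\theta N$. If $H\theta$ is small we conclude that $N\le C\alpha\ell$, and so
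\begin{equation}\label{eq:diff}
\int_0^T\|u(t)-\bar u(t)\|_0\,dt\le CH\theta\ell .
\end{equation}

Both $u$ and $\bar u$ are $o(1)$ in $C^0$, so their chains are given by the frozen walks. Fix $\pi\in\Pi$, and let $t(s)$ and $\bar t(s)$ solve \eqref{eq:unfold} for $u$ and $\bar u$. As long as both are nonnegative,
\[
|t'(s)-\bar t\,'(s)|\le C\|u(t(s))-\bar u(t(s))\|_0+O(\delta)\,|t(s)-\bar t(s)| ,
\]
because $\|\bar u_t(t)\|_0=O(\delta)$. We have $|t'|,|\bar t\,'|\ge\frac12$. So \eqref{eq:diff} and Gronwall's inequality give $|t(s)-\bar t(s)|\le CH\theta\ell$ for small $\delta$. The values of $s$ at which $t$ and $\bar t$ vanish then differ by at most $CH\theta\ell$ as well. If $H\theta$ is small, the feet $p_\pi$ of $u$ therefore satisfy
\begin{equation}\label{eq:feet}
|p_\pi-\bar p_\pi|\le\ell/4\qquad(\pi\in\Pi).
\end{equation}

{\bf Step 4:} We evaluate the solution at time $T$. Let $\pi\in\Pi$ end in $j$. By \eqref{eq:feet},
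\[
-\lambda_j\psi_j'(p_\pi)=\alpha\,\sgn(K_\pi)E_j(\bar p_\pi).
\]
Chains outside $\Pi$ end in components in which $\psi$ vanishes. Thus all terms in \eqref{eq:S} are nonnegative, just as if the signs in $K$ had been switched in the worst way. Since $\bar p_\pi\to p_\pi^0$ as $\delta\to0$, the identity \eqref{eq:sum} gives
\[
(S_u(-\Lambda\psi'))_{i_0}(T,x_{i_0}^\out)=\alpha\sum_{\pi\in\Pi}|K_\pi|E_{i_k}(\bar p_\pi)=\xi_{i_0}e^{-\nu r_{i_0}}\,\alpha e^{\nu T}+o(1).
\]
Together with \eqref{eq:main} this yields
\[
\|y(T)\|_0\ge(\xi_{i_0}e^{-\nu r_{i_0}}-CH\theta)\,\alpha e^{\nu T}-o(1).
\]
As $\xi_{i_0}>0$ and $\|y(T)\|_0\le C\|u(T)\|_1$, we obtain \eqref{eq:goal} when $H\theta$ and then $\delta$ are small.

{\bf Step 5:} We draw the conclusions. Suppose that the origin is exponentially stable with rate $\omega$. For each regular $T$, apply \eqref{eq:goal} with $\alpha$ sufficiently small. This gives $e^{\nu T}\le C'e^{-\omega T}$ with $C'$ independent of $T$. Regular times are unbounded, so $\nu\le-\omega<0$. This completes the proof of (i), including the critical case $\rho(|K|)=1$.

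If $\rho(|K|)>1$, then $\nu>0$ and $H$ does not depend on $T$. Fix one admissible $\theta>0$, and take $\alpha=\theta e^{-\nu T}$. As $T\to\infty$ through regular times, \eqref{eq:goal} provides solutions with $\|u(0)\|_1\to0$ and $\|u(T)\|_1\ge\theta/C$. This proves (ii). \qed
\end{proof}

\begin{remark}[Interpretation for Feedback Design]
A feedback with $\rho_2(K)<1<\rho(|K|)$ relies on destructive interference between waves that have crossed the same families in different orders. In the linear model such waves arrive at exactly the same time. In the nonlinear model an arbitrarily weak background wave makes the arrival times differ, and a disturbance of short enough wavelength interferes constructively. The disturbances we construct have small amplitude and slope but large curvature, which is why Theorem~\ref{thm:CBA} does not apply to them. A design that must tolerate all disturbances of small slope cannot profit from the signs in $K$.
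\end{remark}

\section{Conclusion and Future Work}\label{sec:concl}

For nonresonant quasilinear hyperbolic systems, $\rho(|K|)<1$ is necessary and sufficient for exponential stability in $C^1$, and $\rho(|K|)>1$ implies instability. For all systems, the same condition characterises stability that is robust under small changes of the coefficients. The threshold and the optimal rate are those of a switched linear system, although no switching is present in the model.

We have not decided the resonant cases. With commensurate transit times many more chains coincide, and the first order calculation of Section~\ref{sec:sep} need not separate them. At $\rho(|K|)=1$ we have excluded exponential stability, but not slower forms of decay. Finally, our method does not show whether the condition $\rho_2(K)<1$ of Theorem~\ref{thm:CBA} is necessary in $H^2$. There it would not be enough to make the waves add up at a single point.

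\end{document}
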